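\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathcal{D}}
\newcommand\MM{\mathfrak{M}}
\newcommand\GG{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\CP}{CP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf Sheffer sequences orthogonal in the complex domain}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
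\noindent
Meixner found the five families of Sheffer polynomials that are orthogonal on the real line. Rota, Kahaner and Odlyzko asked which Sheffer sequences are orthogonal with respect to a weight in the complex plane. We show that all of them are, and we determine, for every $\gamma\ne1$, which ones admit an orthogonality measure decaying like $\exp(-\varepsilon|z|^\gamma)$. For $\gamma<1$ they are the sequences whose defining series are of a certain Gevrey class; this includes every sequence with a convergent generating function. For $\gamma>1$ they are the Appell sequences with generating function $\exp[zu-c(u)]$, where $c$ is a polynomial of degree at most $\gamma/(\gamma-1)$. We also classify the Sheffer sequences that have an orthogonality measure with all exponential moments, and the Appell sequences that have one with some exponential moment. In infinite dimensions, we prove that every analytic Sheffer sequence on $\D'$ with lifted delta operators is orthogonal with respect to a probability measure on complex distributions. This applies to the Appell systems of non-Gaussian analysis.
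}\vspace{2mm}

\noindent{\bf Keywords:} Sheffer sequence; Appell sequence; planar orthogonal polynomials; complex moment problem; umbral calculus on $\D'$.\vspace{2mm}

\noindent{\bf 2020 MSC. Primary:} 05A40, 42C05. {\bf Secondary:} 30E05, 46E50, 60H40.

\section{Introduction}

The central objects of umbral calculus are the Sheffer sequences. These are the sequences $(s_n)_{n=0}^\infty$ of monic polynomials with a generating function
\begin{equation}\label{gf}
\sum_{n=0}^\infty\frac{u^n}{n!}\,s_n(z)=\exp\big[za(u)-c(a(u))\big],
\end{equation}
where $a(u)=u+a_2u^2+\cdots$ and $c(t)=c_1t+c_2t^2+\cdots$ are formal power series. If $a(u)=u$, one speaks of an Appell sequence. By Meixner's theorem \cite{Meixner} (see \cite{Holtz} for a recent account), a probability measure on $\R$ with infinite support has an orthogonal Sheffer sequence only if it is an affine image of a Gaussian, Poisson, gamma, Pascal or Meixner distribution. Rota, Kahaner and Odlyzko \cite[Section~14]{RKO} asked which Sheffer sequences are orthogonal with respect to a weight on a region of the complex plane. They suggested a connection with the convergence regions of Boas and Buck \cite{BB}.

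Finkelshtein, Kondratiev, Lytvynov and Oliveira \cite{FKLO} extended umbral calculus to the space $\D'$ of distributions on $\R^d$ and raised the orthogonality problem there; see \cite{AL,FLO} for later developments of this calculus. An orthogonal Sheffer sequence on $\D'$ provides a chaos decomposition with an exponential generating function, which is the basis of Gaussian and Poisson analysis. On the real space such sequences are scarce. For this reason, non-Gaussian analysis works with Appell sequences that are only part of a biorthogonal system \cite{ADKS,KSWY}.

We study the orthogonality problem for measures on $\C$ and on the complexification $\D'_\C$. The following instances of planar orthogonality are known.
\begin{itemize}
\item[(i)] The monomials are orthogonal with respect to every rotation invariant measure.
\item[(ii)] Hermite polynomials are orthogonal with respect to anisotropic Gaussian weights \cite{EM,DGIL}.
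\item[(iii)] Laguerre polynomials are orthogonal with respect to weights involving a Bessel function \cite{Karp,Osborn,Akemann}. Like (ii), this is used in non-Hermitian random matrix theory.
\item[(iv)] The falling factorials are orthogonal with respect to a measure on a family of vertical lines. This measure comes from the proof that the Ces\`aro operator is subnormal \cite{KT,MRR}.
\end{itemize}
We are not aware of an earlier classification for general measures on $\C$.

The answer turns out to depend on the decay of the orthogonality measure $\mu$. Our main result in the plane, Theorem~\ref{main}, gives the following necessary and sufficient conditions for $\mu$ to exist.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
$\mu$-integrable functions & Sheffer sequences\\ \hline
all polynomials & all\\
$e^{\varepsilon|z|^\gamma}$ for some $\varepsilon$, where $\gamma<1$ & those of Gevrey order $1/\gamma-1$\\
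$e^{\varepsilon|z|}$ for all $\varepsilon$ & Charlier, or Appell with $c$ of zero exponential type\\
$e^{\varepsilon|z|^\gamma}$ for some $\varepsilon$, where $\gamma>1$ & Appell with $c$ a polynomial, $\deg c\le\gamma/(\gamma-1)$
\end{tabular}
\end{center}
The first line answers the question of \cite{RKO} as it was stated. It has a soft proof, and the substance lies in the other lines. At the critical exponent $\gamma=1$, we prove that an Appell sequence is orthogonal if and only if $e^{c}$ is entire and grows at most like a double exponential. For example, the Bernoulli polynomials are orthogonal with respect to a positive, exponentially decaying weight on $\C$. For a general Sheffer sequence at $\gamma=1$ we show that, apart from two of Meixner's cases, $a$ maps a disc (or the plane) conformally onto a convex domain determined by $\mu$. This supplies the expected connection with \cite{BB}.

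Our main result in infinite dimensions is Theorem~\ref{infinite}. It states that a Sheffer sequence on $\D'$ whose delta operators are lifted from one dimension, and whose generating function is analytic, is orthogonal with respect to a probability measure on $\D'_\C$. No locality is required of the normalizing factor in the generating function. So the theorem covers the Appell sequence of \cite{ADKS,KSWY} for every measure on $\D'$ with an analytic Laplace transform. On the real space, such a sequence is orthogonal only in the Gaussian case.

The paper is organized as follows. In Section~2 we rewrite orthogonality as a moment problem containing one free power series. In Section~3 we state the classification and prove that its conditions are necessary. In Section~4 we construct the weights. The task there is to choose the free series so that a signed solution of the moment problem becomes positive. We use Boas's idea of rapidly growing moments \cite{Boas}, the removal of sign changes by convolution (cf.\ \cite{DE}), and the saddle point method of Cram\'er and Daniels \cite{Daniels}. Section~5 deals with $\D'$, and Section~6 contains examples. The estimates behind the case $\gamma<1$ are proved in the Appendix.

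Two questions remain open. For sequences that are not Appell, our conditions at $\gamma=1$ are only shown to be necessary. On $\D'_\C$, we do not treat delta operators that are not lifted.

\section{Preliminaries}

\subsection{Orthogonality and moment series}

The series in \eqref{gf} may have complex coefficients. We denote by $q$ the compositional inverse of $a$, so that $q(d/dz)$ is the delta operator of $(s_n)$, and we set $\tau:=e^c$. For a series $F$, we write $\bar F$ for the series with conjugate coefficients. The letters $M$ and $b$ denote positive constants that may change from line to line.

\begin{definition}
Let $\MM_0$ be the set of probability measures on $\C$ with infinite support and finite moments. For $\gamma>0$, let $\MM_\gamma$ consist of those $\mu\in\MM_0$ for which $\int e^{\varepsilon|z|^\gamma}d\mu<\infty$ for some $\varepsilon>0$. Let $\MM_{1+}$ consist of those for which $\int e^{\varepsilon|z|}d\mu<\infty$ for all $\varepsilon>0$. We call $\mu\in\MM_0$ an {\it orthogonality measure} of $(s_n)$ if $\int s_m\overline{s_n}\,d\mu=0$ for $m\ne n$. Then $h_n:=\int|s_n|^2d\mu>0$. A {\it weight} is a continuous, strictly positive probability density.
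\end{definition}

The {\it moment series} of a complex measure (or density) $\nu$ on $\R^n$ with finite absolute moments is the formal series
$$\hat\nu(\zeta):=\sum_{k=0}^\infty\frac1{k!}\int(\zeta\cdot x)^k\,d\nu(x).$$
Convolution corresponds to multiplication of moment series. For $\nu\ge0$, the compound Poisson law $\CP(\nu):=e^{-\hat\nu(0)}\sum_k\nu^{*k}/k!$ has moment series $\exp[\hat\nu-\hat\nu(0)]$. If $\gamma\le1$, the function $e^{\varepsilon|x|^\gamma}$ is submultiplicative, so its integrability is preserved by convolution and by $\CP$.

We identify $z=x_1+ix_2\in\C$ with $x\in\R^2$ and use, besides $\zeta=(\zeta_1,\zeta_2)$, the variables
$$t=\tfrac12(\zeta_1-i\zeta_2),\qquad v=\tfrac12(\zeta_1+i\zeta_2).$$
Then $\zeta\cdot x=tz+v\bar z$ and $\zeta^2:=\zeta\cdot\zeta=4tv$. We call a series {\it real} if its coefficients with respect to $\zeta$ are real. The series
\begin{equation}\label{GQ}
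G:=c(t)+\bar c(v),\qquad Q:=2q(t)\bar q(v)=\tfrac12\zeta^2+\cdots
\end{equation}
are real.

\begin{lemma}\label{criterion}
A measure $\mu\in\MM_0$ is an orthogonality measure of $(s_n)$ if and only if $e^{-G}\hat\mu$ is a formal power series in $Q$. In that case
\begin{equation}\label{L}
\hat\mu=\tau(t)\bar\tau(v)\sum_{n=0}^\infty\frac{h_n}{n!^2}\,\big(q(t)\bar q(v)\big)^n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gf},
\begin{equation}\label{exp}
e^{tz}=\tau(t)\sum_{n=0}^\infty\frac{q(t)^n}{n!}\,s_n(z).
\end{equation}
Hence $e^{-G}\hat\mu=\sum_{m,n}\frac{q(t)^m\bar q(v)^n}{m!\,n!}\int s_m\overline{s_n}\,d\mu$, and $q(t),\bar q(v)$ are formal coordinates.
\end{proof}

We will use Fourier inversion in the following form. Write $\zeta=\theta+iy$ with $\theta,y\in\R^2$. Let $L$ be holomorphic near the tube $\{|\theta|\le\varepsilon\}$, real for real $\zeta$, and $O(e^{-|y|})$ in this tube. Then
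\begin{equation}\label{inversion}
H(x):=(2\pi)^{-2}\int_{\R^2}L(\theta+iy)\,e^{-(\theta+iy)\cdot x}\,dy
\end{equation}
does not depend on $\theta$. The function $H$ is real, continuous and $O(e^{-\varepsilon|x|})$, and its Laplace transform equals $L$ for $|\theta|<\varepsilon$.

\subsection{Gevrey series}

Let $0<\gamma<1$ and $\sigma:=1/\gamma$. We denote by $\GG_\gamma$ the class of formal series $\sum F_\alpha\zeta^\alpha$, in any finite number of variables, with
$$|F_\alpha|\le M^{|\alpha|+1}\,|\alpha|!^{\,\sigma-1}.$$
It contains all convergent series. It is closed under sums, products, linear changes of variables and substitution into convergent series.

A smooth function $f$ on $\R^n$ is a {\it Gevrey function} if $|\partial^\alpha f|\le M^{|\alpha|+1}|\alpha|!^{\,\sigma}$ for all $\alpha$. Since $\sigma>1$, there are Gevrey cutoff functions. Moreover, every series in $\GG_\gamma$ is the Taylor series at $0$ of a compactly supported Gevrey function; see e.g.\ \cite{Bruna}.

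\begin{lemma}\label{signed}
For each $F\in\GG_\gamma$ there is a continuous function $r$ on $\R^n$ with $\hat r=F$ and $|r(x)|\le Me^{-b|x|^\gamma}$. If $F$ is real, $r$ can be chosen real.
\end{lemma}

\begin{proof}
Take a compactly supported Gevrey function $f$ with Taylor series $F(iy)$, and let $r(x):=(2\pi)^{-n}\int f(y)e^{-ix\cdot y}dy$. Then $\hat r=F$. Integration by parts gives $|r(x)|\le M(Mk^\sigma/|x|)^k$ for all $k$, which implies the bound. If $F$ is real, replace $r$ by $\re r$.
\end{proof}

\section{Characterization of orthogonal Sheffer sequences on $\C$}

By a {\it Charlier sequence} we mean the sequence of monic orthogonal polynomials of a complex affine image of a Poisson distribution. Equivalently,
$$q(t)=(e^{\alpha t}-1)/\alpha,\qquad c(t)=\lambda(e^{\alpha t}-1)+\beta t,$$
with $\alpha\in\C\setminus\{0\}$, $\beta\in\C$ and $\lambda>0$. An entire function $c$ has {\it zero exponential type} if $|c(t)|\le M_\varepsilon e^{\varepsilon|t|}$ for every $\varepsilon>0$.

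\begin{theorem}\label{main}
Let $(s_n)_{n=0}^\infty$ be a Sheffer sequence with generating function \eqref{gf}.
\begin{enumerate}
\item[{\rm(O1)}] It has an orthogonality measure in $\MM_0$.
\item[{\rm(O2)}] Let $0<\gamma<1$. It has an orthogonality measure in $\MM_\gamma$ if and only if $q,c\in\GG_\gamma$.
\item[{\rm(O3)}] Suppose that it is an Appell sequence. It has an orthogonality measure in $\MM_1$ if and only if $\tau$ is entire and $|\tau(t)|\le\exp(Me^{M|t|})$ for some $M$.
\item[{\rm(O4)}] It has an orthogonality measure in $\MM_{1+}$ if and only if it is a Charlier sequence, or an Appell sequence for which $c$ is entire of zero exponential type.
\item[{\rm(O5)}] Let $\gamma>1$. It has an orthogonality measure in $\MM_\gamma$ if and only if it is an Appell sequence and $c$ is a polynomial of degree at most $\gamma/(\gamma-1)$.
\end{enumerate}
Except for the Charlier case of {\rm(O4)}, the measure can always be chosen to be given by a weight.
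\end{theorem}

Before the proof, we record what happens on bounded regions.

\begin{corollary}
If a Sheffer sequence has an orthogonality measure $\mu$ with bounded support, then $s_n(z)=(z-z_0)^n$ for some $z_0$, and $\mu$ is invariant under rotations about $z_0$.
\end{corollary}

\begin{proof}
By (O5) with $\gamma=3$, we have $a(u)=u$ and $c(t)=z_0t$. Hence $\mu$ has the same moments as its rotations about $z_0$.
\end{proof}

In this section we prove that the conditions of Theorem~\ref{main} are necessary.

\begin{proof}[Proof of necessity in {\rm(O2)}]
If $\mu\in\MM_\gamma$, then $\int|z|^kd\mu\le M^{k+1}k!^{\,\sigma}$. By \eqref{L}, at $v=0$ we have $\hat\mu=\tau(t)$ and $\partial_v\hat\mu=\tau(t)\big(\bar c_1+h_1q(t)\big)$. So both of these series belong to $\GG_\gamma$, and hence so do $c$ and $q$.
\end{proof}

For the other cases we need the following result.

\begin{theorem}[The critical exponent]\label{critical}
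Let $\mu\in\MM_1$ be an orthogonality measure of a Sheffer sequence. Let $\Omega$ be the interior of the convex set $\{t\in\C\mid\int|e^{tz}|^2d\mu(z)<\infty\}$.

{\rm(i)} The series $q$ and $\tau$ extend holomorphically to $\Omega$, and $\tau$ has no zeros there. Either $\mu$ is a complex affine image of a Poisson or Pascal distribution, or $q$ maps $\Omega$ conformally onto a disc $\{|u|<\varrho\}$, where $0<\varrho\le\infty$.

{\rm(ii)} The functions $q/q'$ and $c'$ extend meromorphically to $\C$.
\end{theorem}

\begin{remark}
In the second alternative of (i), $\Omega=a(\{|u|<\varrho\})$. Images of discs under $a$ are the regions that govern the convergence of Sheffer expansions in \cite{BB}. Thus such a region appears as the domain of the Laplace transform of $\mu$, up to a factor $2$, rather than as the support of $\mu$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{critical}]
(i) The map $t\mapsto e^{t\,\cdot}$ is holomorphic from $\Omega$ to $L^2(\mu)$. Its values lie in the closed span of the $s_n$ for small $t$, hence for all $t\in\Omega$. By \eqref{exp},
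$$\int e^{tz}\,\overline{s_n(z)}\,d\mu(z)=\frac{h_n}{n!}\,\tau(t)q(t)^n.$$
So $\tau q^n$ extends holomorphically to $\Omega$ for every $n\ge0$. Therefore $q$ is meromorphic in $\Omega$ and cannot have a pole. Parseval's identity reads
$$\int|e^{tz}|^2d\mu=|\tau(t)|^2\sum_{n=0}^\infty\frac{h_n}{n!^2}\,|q(t)|^{2n},\qquad t\in\Omega.$$
Hence $\tau\ne0$ in $\Omega$. Let $\varrho$ be the radius of convergence of $\sum\sqrt{h_n}\,u^n/n!$. Since $q$ is an open map, it sends $\Omega$ into $\Delta:=\{|u|<\varrho\}$.

For $\mu$-almost every $z$, the series $g_z(u):=\sum s_n(z)u^n/n!$ converges in $\Delta$. Near $u=0$,
$$g_z'/g_z=za'-(c\circ a)'.$$
Using two values of $z$, we see that $a'$ and $(c\circ a)'$ extend meromorphically to $\Delta$, with at most simple poles.

Suppose that $a'$ has a pole $u_0$. Let $\alpha\ne0$ and $\beta$ be the residues of $a'$ and $(c\circ a)'$ at $u_0$. For almost every $z$, the number $\alpha z-\beta$ is the order of vanishing of $g_z$ at $u_0$. So an affine image of $\mu$ is concentrated on $\{0,1,2,\dots\}$. Affine changes of $z$ preserve the class of Sheffer sequences. By Meixner's theorem, $\mu$ is an affine image of a Poisson or Pascal distribution.

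Otherwise $a$ is holomorphic in $\Delta$, and $g_z=e^{za}f$ with $f$ holomorphic and independent of $z$. Since $\int g_z(u)\,d\mu(z)=1$, the function $f$ has no zeros. Hence $e^{za(u)}\in L^2(\mu)$ for $u\in\Delta$. As $a$ is open, $a(\Delta)\subset\Omega$. By the identity theorem, $a$ and $q$ are mutually inverse.

(ii) Choose $\varepsilon$ with $\int e^{\varepsilon|z|}d\mu<\infty$. Then $L(t,v):=\int e^{tz+v\bar z}d\mu$ is bounded and holomorphic in the tube
$$T_\varepsilon:=\{(t,v)\in\C^2\mid|t+\bar v|<\varepsilon\}.$$
Put $p:=q/q'$ and $r:=pc'$. By \eqref{L}, near the origin,
\begin{equation}\label{pde}
p(t)\,\frac{\partial_tL}L-r(t)=\bar p(v)\,\frac{\partial_vL}L-\bar r(v).
\end{equation}
Assume that $p$ and $r$ are meromorphic for $|t|<R$. The right hand side $\Psi$ of \eqref{pde} is then meromorphic in the convex domain $T_\varepsilon\cap\{|v|<R\}$. So is the quotient $\partial_v\Psi/\partial_v(\partial_tL/L)$, whose denominator equals $h_1\ne0$ at the origin. Near the origin the quotient equals $p(t)$, so it does not depend on $v$. The domain projects onto $\{|t|<R+\varepsilon\}$ with connected fibres. Hence $p$ extends meromorphically to this larger disc. The same argument applies to $r=p\,\partial_tL/L-\Psi$. Iterating, we obtain (ii), and \eqref{pde} holds throughout $T_\varepsilon$.
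\end{proof}

\begin{proposition}\label{growth}
Let $\mu$ be an orthogonality measure of an Appell sequence, and let $\int e^{\varepsilon|z|}d\mu<\infty$. Then $\tau$ is entire and $\log|\tau(t)|\le M_\varepsilon\,e^{90|t|/\varepsilon}$.
\end{proposition}

\begin{proof}
Now \eqref{pde} holds with $p(t)=t$. Let $t_0\ne0$, and let $j\ge0$ be the order of vanishing of $L$ along $T_\varepsilon\cap\{t=t_0\}$. Considering \eqref{pde} at a generic point of this set, we see that $c'(t)-j/(t-t_0)$ is holomorphic at $t_0$. Hence $\tau$ is entire and vanishes to order $j$ at $t_0$. The same holds in the variable $v$. Therefore
$$K:=\frac{L}{\tau(t)\bar\tau(v)}$$
is holomorphic in $T_\varepsilon$. By \eqref{L}, $K$ is invariant under the rotations $(t,v)\mapsto(e^{i\phi}t,e^{-i\phi}v)$, which preserve $T_\varepsilon$. With $\ell:=\log|\tau|$, we have
\begin{equation}\label{logs}
\ell(t)+\ell(\bar v)=\log|L|-\log|K|.
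\end{equation}
The means of $\ell$ over circles centred at $0$ are at least $\ell(0)=0$. Averaging \eqref{logs} over rotations, we get $|K|\le M_0:=\sup_{T_\varepsilon}|L|$.

Let $U$ be either $\log(M_0/|L|)$ or $\log(M_0/|K|)$. It is nonnegative and superharmonic in $T_\varepsilon\subset\R^4$, and $U(0)=\log M_0$. Put $\delta:=\varepsilon/10$. For $P\in T_{2\delta}$, the ball $B(P,4\delta)$ lies in $T_\varepsilon$. Let $I(P)$ be the mean of $U$ over $B(P,\delta)$, and choose $P_0\in B(P,\delta)$ with $U(P_0)\le I(P)$. If $|P'-P|\le\delta$, then $B(P',\delta)\subset B(P_0,3\delta)$, so
$$I(P')\le3^4\,U(P_0)\le81\,I(P).$$
Moving along the segment from $0$ to $P$, we obtain $I(P)\le M\,81^{|P|/\delta}$.

Let $\tilde\ell(t)$ be the mean of $\ell$ over the disc of radius $\delta/2$ about $t$. Averaging \eqref{logs} over a bidisc gives
$$|\tilde\ell(t)+\tilde\ell(t')|\le M\,81^{2|t|/\delta}\qquad\text{if }|t+t'|\le\delta.$$
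Apply this to the pairs $(t,-t)$ and $(t_1,-t)$. It follows that $|\tilde\ell(t)-\tilde\ell(t_1)|\le M\,81^{2|t|/\delta}$ if $|t-t_1|\le\delta$. Summing along a radius, we get $\ell(t)\le\tilde\ell(t)\le M\,81^{2|t|/\delta}$. Finally, $20\log81<90$.
\end{proof}

\begin{proof}[Proof of necessity in {\rm(O3)--(O5)}]
For (O3), use Proposition~\ref{growth}.

Let $\mu\in\MM_{1+}$. Then $\Omega=\C$, and $\mu$ is not an image of a Pascal distribution. By Theorem~\ref{critical}, either $(s_n)$ is a Charlier sequence, or $q$ is an injective entire function. In the latter case $q(t)=t$, and $c$ is entire because $\tau$ has no zeros. Proposition~\ref{growth} bounds $\re c$ from above for every $\varepsilon$. By the Borel--Carath\'eodory inequality, $c$ has zero exponential type.

Let $\mu\in\MM_\gamma$ with $\gamma>1$. Then $\mu\in\MM_{1+}$, and $\mu$ is not an image of a Poisson distribution. So $(s_n)$ is an Appell sequence and $c$ is entire. Since $\tau(t)=\int e^{tz}d\mu$, Young's inequality gives $\re c(t)\le M(1+|t|^{\gamma/(\gamma-1)})$. Hence $c$ is a polynomial of degree at most $\gamma/(\gamma-1)$.
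\end{proof}

\section{Construction of orthogonality measures}

We now prove the existence statements of Theorem~\ref{main}. For use in Section~5, in (O1) and (O2) we construct an infinitely divisible orthogonality measure as well as a weight.

\subsection{Measures with finite moments}

\begin{lemma}\label{soft}
Let $F_0,F_1,\dots$ be real series with $F_n=(tv)^n+{}$terms of higher degree. Then there are $\kappa_n>0$ such that $F_0+\sum_{n\ge1}\kappa_nF_n$ is the moment series of a weight.
\end{lemma}

\begin{proof}
It suffices to find a probability measure. Indeed, we may apply that statement to the series $e^{-tv}F_n$ and then convolve with the Gaussian weight, whose moment series is $e^{tv}$.

Let $\mathcal L_n$ be the linear functional on polynomials in $z,\bar z$ with moment series $F_0+\sum_{j=1}^n\kappa_jF_j$. Let $\mathcal P_n$ be the set of nonzero nonnegative polynomials of degree at most $2n$. We choose the $\kappa_n$ inductively so that $\mathcal L_n>0$ on $\mathcal P_n$; this holds for $n=0$. For $P\in\mathcal P_n$,
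$$\mathcal L_nP=\mathcal L_{n-1}P+\kappa_n\,n!^2\,[z^n\bar z^n]P.$$
The coefficient $[z^n\bar z^n]P$ is the mean over the unit circle of the homogeneous part of $P$ of degree $2n$. So it is nonnegative, and it vanishes only if $P\in\mathcal P_{n-1}$, in which case $\mathcal L_{n-1}P>0$. The polynomials of norm one in $\mathcal P_n$ form a compact set. Hence every sufficiently large $\kappa_n$ will do. Later terms do not affect degrees up to $2n$. So the limiting functional is nonnegative on all nonnegative polynomials, and by Haviland's theorem \cite{Haviland} it is given by a measure.
\end{proof}

\begin{proof}[Proof of {\rm(O1)}]
Apply Lemma~\ref{soft} with $F_n=e^G(Q/2)^n$, and use Lemma~\ref{criterion}. Alternatively, apply it with $F_0=1+G$ and $F_n=(Q/2)^n$ for $n\ge1$, and call the resulting weight $\nu$. Then $\CP(\nu)$ is an infinitely divisible orthogonality measure.
\end{proof}

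\subsection{Decay slower than exponential}

The following proposition is the main tool here and in Section~5. It is proved in the Appendix.

\begin{proposition}\label{key}
Let $0<\gamma<1$, and let $Q\in\GG_\gamma$ be a real series in $n$ variables with $Q=\frac12\zeta^2+{}$terms of higher degree. For each sufficiently large $R$, there is a weight $w_R$ on $\R^n$ such that $\hat w_R$ is a formal power series in $Q$ and
\begin{equation}\label{twosided}
bR^{-n}\exp\big(-4|x/R|^\gamma\big)\le w_R(x)\le M\exp\big(-b|x/R|^\gamma\big).
\end{equation}
The constants $b$ and $M$ do not depend on $R$.
\end{proposition}

\begin{corollary}\label{dominate}
Let $F$ be a linear form on $\C^n$. For all sufficiently large $R$, there is a complex function $r$ on $\R^n$ with $\hat r=F$ and $|r|\le w_R$.
\end{corollary}

\begin{proof}
Take $r_1$ with $\hat r_1=F$ from Lemma~\ref{signed}. Since $F$ is linear, $r_A(x):=A^{-n-1}r_1(x/A)$ has the same moment series for every $A>0$. Let $A=\varepsilon R$ with a small fixed $\varepsilon$. Then $|r_A(x)|\le MR^{-n-1}\exp(-4|x/R|^\gamma)$, and \eqref{twosided} applies.
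\end{proof}

\begin{proof}[Proof of sufficiency in {\rm(O2)}]
The series $G$ and $Q$ in \eqref{GQ} belong to $\GG_\gamma$. By Lemma~\ref{signed}, there is a real function $r$ with $\hat r=G$ and $|r(x)|\le Me^{-b|x|^\gamma}$. By \eqref{twosided}, we can choose $R$ and then $N$ so that $\nu:=Nw_R+r$ is positive. The measure $\CP(\nu)$ belongs to $\MM_\gamma$ and has moment series $e^G\exp[N(\hat w_R-1)]$. By Lemma~\ref{criterion}, it is an orthogonality measure. So is the weight $\CP(\nu)*w_R$.
\end{proof}

\subsection{Exponential decay}

For an Appell sequence, $Q=\frac12\zeta^2$. The moment series of a radial function is a power series in $\zeta^2$. So we may first solve the moment problem by a signed density, and then convolve it with a radial one.

\begin{lemma}\label{smooth}
Let $H$ be a real function on $\R^2$ with $\int H\,dx=1$.

{\rm(i)} If $\int e^{\varepsilon|x|}|H|\,dx<\infty$ for some $\varepsilon>0$, then $H*e^{-\varepsilon|\cdot|}>0$ for all small $\varepsilon>0$.

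{\rm(ii)} Suppose that this integral is finite for all $\varepsilon$, and that $L(\theta):=\int e^{\theta\cdot x}H\,dx>0$ for all $\theta\in\R^2$. Then there is a continuous radial function $V\ge0$ such that $V(x)/|x|\to\infty$ as $|x|\to\infty$ and $H*e^{-V}>0$.
\end{lemma}

\begin{proof}
(i) We have $e^{\varepsilon|x|}(H*e^{-\varepsilon|\cdot|})(x)\ge1-\int(e^{\varepsilon|y|}-1)|H(y)|\,dy$.

(ii) Let $R_0=0$, $R_1>0$, $R_{j+1}\ge2R_j$, and
$$V(x):=\sum_{j=1}^\infty\Big(\sqrt{|x|^2+R_j^2}-R_j\Big).$$
This function is convex, and $V(x)/|x|\to\infty$. Let $R_k\le|x|<R_{k+1}$. Then $\theta:=\nabla V(x)$ satisfies $|\theta|\le k+2$. By the convexity of $V$ and the concavity of the square root,
$$0\le V(x-y)-V(x)+\theta\cdot y\le\frac{|y|^2}2\sum_{j=1}^\infty\big(|x|^2+R_j^2\big)^{-1/2}\le\eta_k|y|^2,$$
where $\eta_0:=1/R_1$ and $\eta_k:=k/R_k$ for $k\ge1$. Hence
$$\big|e^{V(x)}(H*e^{-V})(x)-L(\theta)\big|\le\eta_k\int|y|^2e^{(k+2)|y|}|H(y)|\,dy.$$
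If the $R_j$ are large enough, the right hand side is less than $\min_{|\theta|\le k+2}L(\theta)$ for every $k$.
\end{proof}

For $\zeta=\theta+iy$, let $\varsigma$ be a square root of $-\zeta^2$ with $\re\varsigma\ge0$. From $\re\varsigma^2=|y|^2-|\theta|^2$ and $|\varsigma|^2\le|y|^2+|\theta|^2$ we get
\begin{equation}\label{root}
|\im\varsigma|\le|\theta|,\qquad|y|-|\theta|\le\re\varsigma\le|y|.
\end{equation}
An even entire function of $\varsigma$ is an entire function of $\zeta^2$. Note also that $|t|,|v|\le|\zeta|$.

\begin{proof}[Proof of sufficiency in {\rm(O3)}]
Let $|\tau(t)|\le\exp(M_1e^{M_1|t|})$ and $A:=M_1+1$. Put
$$L(\zeta):=\tau(t)\bar\tau(v)\exp[1-\cosh(A\varsigma)].$$
For $|\theta|\le1/A$, \eqref{root} gives $\re\cosh(A\varsigma)\ge be^{A|y|}$. So $L=O(e^{-|y|})$ in this tube. Define $H$ by \eqref{inversion}. By Lemma~\ref{smooth}(i), for small $\varepsilon$ a multiple of $H*e^{-\varepsilon|\cdot|}$ is a weight. It belongs to $\MM_1$ and satisfies the condition of Lemma~\ref{criterion}.
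\end{proof}

\begin{proof}[Proof of sufficiency in {\rm(O4)}]
Only the Appell case needs a proof. Let $m_c(r):=\max_{|t|\le r}|c(t)|$. Choose $1\le r_1\le r_2\le\cdots$ with counting function
$$n(r)=\big\lfloor\log_2\big(4m_c(2r)+2r\big)\big\rfloor+1,\qquad r\ge1.$$
Since $c$ has zero exponential type, $n(r)=o(r)$, that is, $r_j/j\to\infty$. The even entire function $F(\varsigma):=\prod_j(1+\varsigma^2/r_j^2)$ satisfies
$$F(r)\ge2^{n(r)},\qquad\frac{F'(r)}{F(r)}=\sum_j\frac{2r}{r^2+r_j^2}\to0\quad\text{as }r\to\infty.$$
Its Taylor coefficients are nonnegative. So, for bounded $\theta$ and $|y|\to\infty$, \eqref{root} gives
$$\big|F(\varsigma)-F(|y|)\big|\le F(|y|+2|\theta|)-F(|y|)=o\big(F(|y|)\big).$$
Thus, for large $|y|$, we have $\re F(\varsigma)\ge\frac12F(|y|)\ge|G(\zeta)|+|y|$. The entire function $L:=\exp[G+1-F(\varsigma)]$ is therefore $O(e^{-|y|})$ in every tube. It is positive on $\R^2$. Define $H$ by \eqref{inversion}. By Lemmas~\ref{smooth}(ii) and~\ref{criterion}, a multiple of $H*e^{-V}$ is an orthogonality weight in $\MM_{1+}$.
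\end{proof}

\subsection{Decay faster than exponential}

Lemma~\ref{smooth} gives no control of the growth of $V$, so the sharp exponent in (O5) needs another argument.

\begin{proof}[Proof of sufficiency in {\rm(O5)}]
If $\deg c\le1$, take a multiple of $\exp(-|z-c_1|^\gamma)$. If $\deg c=2$, take the Gaussian weight with Laplace transform $\exp[G+N\zeta^2]$, with $N$ large. Let $m:=\deg c\ge3$ and $p:=m/2$. It suffices to find an orthogonality weight in $\MM_{m/(m-1)}$.

{\it Step 1: two entire functions.} Let $E(w):=\sum_kw^k/\Gamma(1+k/p)$ be the Mittag-Leffler function. By \cite{Pollard}, $E(w)=\int e^{\lambda w}d\pi(\lambda)$ for a probability measure $\pi$ on $(0,\infty)$. Also, $E(w)\sim p\exp(w^p)$ as $w\to\infty$ in a sector about the positive half-axis. Hence $\psi:=\log E$ is convex and increasing on $\R$, and $\psi'(r)\ge b(2+r)^{p-1}$ for $r\ge-1$. Write $\zeta=\theta+iy$ and $\varrho:=1+|\theta|$. Then
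\begin{equation}\label{ridge}
|E(\zeta^2)|\le E(|\theta|^2-|y|^2)\le E(|\theta|^2)\exp\big[-b\varrho^{m-2}\min(|y|,\varrho/2)^2\big].
\end{equation}

We also need an entire function $h$ of order $p$ and finite type with these properties: it is real on $\R$ and $h(0)=1$; in a sector about the positive half-axis it has no zeros and $\log h(w)=O(1+|w|^p)$; and $\log|h(w)|\le-b|w|^p$ for large $w$ in a sector about the negative half-axis. For even $m$, take $h(w)=\exp[-(-w)^p]$. For odd $m$, let $\Pi$ be the canonical product with zeros $-j^{1/p}$, $j\in\N$. It has order $p$ and finite type, and $\log\Pi(w)\sim\pi w^p/\sin(\pi p)$ uniformly in each sector $|\arg w|\le\pi-\varepsilon$; see \cite[Lecture~12]{Levin}. Since $p>1$, there is a $\phi\in(0,\pi)$ with $\cos(p\phi)/\sin(\pi p)<0$. Take $h(w)=\Pi(-e^{i\phi}w)\,\Pi(-e^{-i\phi}w)$.

{\it Step 2: a signed solution.} Put $F(\zeta):=e^{G(\zeta)}h(\zeta^2)^{N_0}$. If $|y|/\varrho$ is large, then $\zeta^2$ is large and lies in the sector where $h$ decays. So we can fix $N_0\in\N$ such that
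\begin{equation}\label{Fbound}
|F(\zeta)|\le\exp\big(M\varrho^m-|y|^m\big),\qquad\zeta\in\C^2.
\end{equation}
For $N\in\N$, let $L_N(\zeta):=F(\zeta)E(\zeta^2)^N$, and define $H_N$ by \eqref{inversion}. By \eqref{ridge} and \eqref{Fbound}, $|H_N(x)|\le\exp(M_N\varrho^m-\theta\cdot x)$ for every $\theta$. Optimizing in $\theta$, we get
$$|H_N(x)|\le M_N\exp\big(-b_N|x|^{m/(m-1)}\big).$$
Moreover, $L_N(0)=1$, and $e^{-G}L_N$ is a power series in $\zeta^2$. It remains to prove that $H_N>0$ for large $N$.

{\it Step 3: positivity.} From now on, constants do not depend on $N$ and $\theta$. Both $E$ and $h$ have holomorphic logarithms of size $O(1+|w|^p)$ in the union of a small disc about $0$ and a thin sector about the positive half-axis. For a small $\delta\in(0,1/2)$, the point $\zeta^2$ lies in this union whenever $|\zeta-\theta|\le2\delta\varrho$. By Cauchy's estimates, for $|\zeta-\theta|\le\delta\varrho$ and $0\le j\le3$, the derivatives of order $j$ of $\log F(\zeta)$ and $\log E(\zeta^2)$ are $O(\varrho^{m-j})$. Both logarithms are real on $\R^2$. In particular,
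$$\log|F(\theta+iy)|-\log F(\theta)=O(\varrho^{m-2}|y|^2),\qquad|y|\le\delta\varrho.$$
Together with \eqref{ridge} and \eqref{Fbound}, this gives, for large $N$,
\begin{equation}\label{domination}
\frac{|L_N(\theta+iy)|}{L_N(\theta)}\le
\begin{cases}\exp(-bN\varrho^{m-2}|y|^2),&|y|\le\delta\varrho,\\
\exp(-bN\varrho^m-|y|^m),&|y|>\delta\varrho.\end{cases}
\end{equation}

For large $N$, we also have $\log L_N(\theta)/|\theta|\to\infty$ as $|\theta|\to\infty$. Given $x$, let $\theta$ minimize $\log L_N(\theta)-\theta\cdot x$, so that $\nabla\log L_N(\theta)=x$. Put $\kappa^2:=N\varrho^{m-2}$ and $A:=\kappa^{-2}\nabla^2\log L_N(\theta)$. By \eqref{domination} and the derivative bounds, the eigenvalues of $A$ lie in $[b,M]$. By \eqref{inversion}, $H_N(x)$ is a positive multiple of
$$\int_{\R^2}\frac{L_N(\theta+iy/\kappa)}{L_N(\theta)}\,e^{-ix\cdot y/\kappa}\,dy.$$
For $|y|\le\delta\varrho\kappa$, the integrand equals $\exp\big[-\frac12Ay\cdot y+O(N^{-1/2}|y|^3)\big]$, and its modulus is at most $e^{-b|y|^2}$. The remaining region contributes $O(\kappa^2e^{-bN\varrho^m})$. So the integral equals $2\pi(\det A)^{-1/2}+o(1)$ as $N\to\infty$, uniformly in $x$. Hence $H_N>0$ for large $N$. This concludes the proof of Theorem~\ref{main}.
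\end{proof}

\section{Orthogonal Sheffer sequences on $\D'_\C$}

As in \cite{FKLO}, let $\D=C_0^\infty(\R^d)$ be the projective limit of the weighted Sobolev spaces $W^{l,2}(\R^d,\varphi\,dx)$, where $\varphi\ge1$ is smooth. The subscript $\C$ denotes complexification. By \cite[Sections~5 and~6]{FKLO}, the Sheffer sequences whose delta operators are lifted from $q(d/dz)$ are given by
\begin{equation}\label{gfD}
\sum_{n=0}^\infty\frac1{n!}\langle S^{(n)}(\omega),\xi^{\otimes n}\rangle=\exp\big[\langle\omega,a(\xi)\rangle-C(a(\xi))\big].
\end{equation}
Here $a$ acts on $\xi$ pointwise, and $C(\xi)=\sum_{n\ge1}\langle C^{(n)},\xi^{\otimes n}\rangle$ is an arbitrary formal tensor power series. We allow $a$, $C$, $\xi$ and $\omega$ to be complex. If $C(\xi)=\int c(\xi(x))\,dx$, then $(S^{(n)})$ is the {\it lifting} of the sequence \eqref{gf}.

We say that $(S^{(n)})$ is {\it orthogonal} with respect to a probability measure $\mu$ on $\D'_\C$ if the polynomials $\langle S^{(n)}(\cdot),f^{(n)}\rangle$, $f^{(n)}\in\D_\C^{\odot n}$, belong to $L^2(\mu)$ and are orthogonal for different $n$. The moment series $\hat\mu$ is the formal expansion of $\int\exp\big[\langle\omega,\xi\rangle+\overline{\langle\omega,\eta\rangle}\big]d\mu(\omega)$. We call a series {\it balanced} if, after the substitution $(\xi,\eta)\mapsto(a(\xi),a(\eta))$, it contains only terms of equal degrees in $\xi$ and $\bar\eta$. All measures below have continuous moments. So, by polarization and the proof of Lemma~\ref{criterion}, orthogonality holds if and only if
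\begin{equation}\label{balanced}
\exp\big[-C(\xi)-\overline{C(\eta)}\,\big]\,\hat\mu\quad\text{is balanced.}
\end{equation}

\begin{definition}
The series $C$ is {\it analytic} if, for some $\mathcal H=W^{l,2}(\R^d,\varphi\,dx)$ and some $M_0$, each $C^{(n)}$ has norm at most $M_0^n$ as a functional on the Hilbert tensor power $\mathcal H_\C^{\otimes n}$.
\end{definition}

By the nuclearity of $\D$, this holds whenever $C$ is the Taylor series of a function that is bounded and holomorphic near $0$ in $\D_\C$; see \cite{KSWY}.

\begin{theorem}\label{infinite}
Let $0<\gamma<1$, let $q\in\GG_\gamma$, and let $C$ be analytic. Then the Sheffer sequence \eqref{gfD} is orthogonal with respect to an infinitely divisible probability measure $\mu$ on $\D'_\C$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] No nonzero polynomial vanishes $\mu$-almost everywhere.
\item[{\rm(ii)}] For each $\xi\in\D_\C$ there is an $\varepsilon>0$ such that $\int\exp\big(\varepsilon|\langle\omega,\xi\rangle|^\gamma\big)\,d\mu(\omega)<\infty$.
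\end{enumerate}
\end{theorem}

\begin{remark}
Take $a(u)=u$, and let $e^C$ be the Laplace transform of a probability measure on $\D'$, assumed to be holomorphic near $0$. Then \eqref{gfD} is the Appell sequence of \cite{ADKS,KSWY}. On the real space, its orthogonality would mean that $C(\xi+\eta)-C(\xi)-C(\eta)$ has only terms of equal degrees in $\xi$ and $\eta$. This forces $C$ to be quadratic.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{infinite}]
{\it Step 1: an integral representation of $C$.} Let $Y$ be the set of pairs $y=(x,\alpha)$, where $x\in\R^d$ and $\alpha$ is a multi-index with $|\alpha|\le l$. Equip $Y$ with the product of $\varphi\,dx$ and the counting measure. The map $\xi\mapsto\partial^\alpha\xi(x)$ embeds $\mathcal H_\C$ isometrically into $L^2(Y)$. Hence $C^{(n)}$ is represented by a function in $L^2(Y^n)$ of norm at most $M_0^n$. Choose a locally bounded measurable function $\rho:\R^d\to\N$ with $\|1/\rho\|_{L^2(Y)}\le1/(2M_0)$. By the Cauchy--Schwarz inequality, there are complex measures $m_n$ on $Y^n$, of total variation at most $2^{-n}$, such that
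\begin{equation}\label{representation}
\langle C^{(n)},\xi^{\otimes n}\rangle=\int_{Y^n}\prod_{i=1}^n\rho(x_i)\,\partial^{\alpha_i}\xi(x_i)\,dm_n(y_1,\dots,y_n).
\end{equation}

{\it Step 2: measures on jets.} Identify the algebra $\mathcal J$ of $l$-jets of complex functions on $\R^d$ with $\C^p$. Let $j_x:\D_\C\to\mathcal J$ be the homomorphism that takes the jet at $x$. Evaluating $q$ in the algebra $\mathcal J$, we get $p$ series $q_k(t)=t_k+\cdots$ in $t=(t_1,\dots,t_p)$. They belong to $\GG_\gamma$, since $\mathcal J$ has a submultiplicative norm. We apply Proposition~\ref{key} on $\C^p=\R^{2p}$ to
$$Q=2\sum_{k=1}^pq_k(t)\,\bar q_k(v).$$
Let $y=(x,\alpha)$. Then $\rho(x)\partial^\alpha\xi(x)$ is a linear form of $j_x\xi$. By Corollary~\ref{dominate}, this form is the moment series of a function $r$ with $|r|\le w_R$. We choose $r$ and $R$ depending only on the pair $(\rho(x),\alpha)$.

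To $z\in\C^p$ associate the distribution $\xi\mapsto z\cdot j_x\xi$. Let $W_y$ and $V_y$ be the images of the measures $w_R\,dz$ and $r\,dz$ under this map. Then $W_y$ is a probability measure on $\D'_\C$, we have $|V_y|\le W_y$, and $\hat V_y=\rho(x)\partial^\alpha\xi(x)$. Furthermore, $\hat W_y$ is a power series in $j_xq(\xi)\cdot\overline{j_xq(\eta)}$, so it is balanced.

{\it Step 3: the L\'evy measure.} Put
$$W:=\sum_{n=1}^\infty\int_{Y^n}W_{y_1}*\dots*W_{y_n}\,d|m_n|,\qquad
V:=\sum_{n=1}^\infty\int_{Y^n}V_{y_1}*\dots*V_{y_n}\,dm_n.$$
Since $|V|\le W$, the measure $\nu:=2W+V+\overline V$ is finite and nonnegative.

For a closed ball $\Lambda\subset\R^d$, let $\|\omega\|_\Lambda$ be the supremum of $|\langle\omega,\xi\rangle|$ over all $\xi$ supported in $\Lambda$ with $\|\xi\|_{C^l}\le1$. If $x\notin\Lambda$, this seminorm vanishes $W_y$-almost everywhere. For $x\in\Lambda$, only finitely many weights $w_R$ occur. So, for small $\varepsilon$,
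$$\int\exp\big(\varepsilon\|\omega\|_\Lambda^\gamma\big)\,dW_y(\omega)\le\frac32\qquad\text{for all }y\in Y.$$
The integrand is submultiplicative. Hence it is integrable with respect to $W$, $\nu$ and $\CP(\nu)$. We may therefore compute moments term by term, and \eqref{representation} gives
$$\hat\nu=2\hat W+C(\xi)+\overline{C(\eta)},$$
where $\hat W$ is balanced. Thus $\CP(\nu)$ satisfies \eqref{balanced} and (ii).

{\it Step 4: nondegeneracy.} Let $w$ be a weight on $\C$ given by Proposition~\ref{key} for the series $Q$ in \eqref{GQ}. Let $\mu_1$ be the law of $\sum_iz_i\delta_{x_i}$, where the points $(x_i,z_i)$ form a Poisson process with intensity $dx\,w(z)\,dz$. This measure satisfies (ii). Its moment series is $\exp\int\big(\hat w(\xi(x),\overline{\eta(x)})-1\big)dx$, with $\hat w$ written in the variables $(t,v)$, and so it is balanced. Hence $\mu:=\CP(\nu)*\mu_1$ satisfies \eqref{balanced} and (ii).

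Suppose that a polynomial $P$ with leading coefficient $f^{(n)}\ne0$ vanishes $\mu$-almost everywhere. Then, for some $\omega_0$, the polynomial $P(\omega_0+\cdot)$ vanishes $\mu_1$-almost everywhere. Condition on the event that exactly $n$ points $x_i$ lie in a ball containing the supports of the coefficients. Since $w>0$, continuity gives $P(\omega_0+\sum_{i=1}^nz_i\delta_{x_i})=0$ for all $z_i\in\C$ and all $x_i$ in the ball. The coefficient of $z_1\cdots z_n$ is $n!\,f^{(n)}(x_1,\dots,x_n)$, a contradiction. This proves (i).
\end{proof}

For a lifted sequence, it is natural to ask for a stationary measure with independent values. Let $\mu\in\MM_0$ be infinitely divisible, with $\int e^{tz-\overline{tz}}\,d\mu(z)=e^{\Psi(t)}$. The {\it L\'evy noise} of $\mu$ is the probability measure on $\D'_\C$ under which $\exp\big[\langle\omega,\xi\rangle-\overline{\langle\omega,\xi\rangle}\big]$ has expectation $\exp\int\Psi(\xi(x))\,dx$. By a {\it Hermite sequence} we mean an Appell sequence with $\deg c\le2$.

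\begin{theorem}\label{levy}
The lifting of $(s_n)$ is orthogonal with respect to the L\'evy noise of $\mu$ if and only if $\mu$ is an orthogonality measure of $(s_n)$. Such an infinitely divisible $\mu$ exists
\begin{enumerate}
\item[{\rm(i)}] in $\MM_0$, for every Sheffer sequence;
\item[{\rm(ii)}] in $\MM_\gamma$ with $0<\gamma<1$, if and only if $q,c\in\GG_\gamma$;
\item[{\rm(iii)}] in $\MM_1$, for an Appell sequence, if and only if it is a Hermite sequence;
\item[{\rm(iv)}] in $\MM_{1+}$, if and only if $(s_n)$ is a Hermite or Charlier sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\log\hat\mu-G=\sum_{j,k}\kappa_{jk}\,q(t)^j\bar q(v)^k$. For the L\'evy noise, the logarithm of the series in \eqref{balanced} is $\sum_{j,k}\kappa_{jk}\int q(\xi)^j\,\overline{q(\eta)}{}^{\,k}dx$. So both orthogonality statements mean that $\kappa_{jk}=0$ for $j\ne k$.

Statements (i) and (ii) were obtained in the proofs of (O1) and (O2). Hermite and Charlier sequences have Gaussian and Poisson orthogonality measures, respectively. Conversely, let $\mu\in\MM_1$ be an infinitely divisible orthogonality measure of an Appell sequence, with L\'evy measure $\nu$. For $j+k\ge3$, the cumulant of $\mu$ of bidegree $(j,k)$ is $\int z^j\bar z^kd\nu$. It vanishes if $j,k\ge1$ and $j\ne k$. So the finite measure $|z|^2\nu$ has the same moments as its rotations. It has an exponential moment \cite[Theorem~25.3]{Sato}, hence it is rotation invariant. Therefore $j!\,c_j=\int z^jd\nu=0$ for $j\ge3$. This proves (iii), and (iv) follows from (iii) and (O4).
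\end{proof}

\section{Examples}

\subsection{Bernoulli, Euler and Gould--Hopper polynomials}

The Bernoulli and Euler polynomials are the Appell sequences with $\tau(t)=(e^t-1)/t$ and $\tau(t)=(e^t+1)/2$. By (O3), each has an orthogonality weight in $\MM_1$. Since $\tau$ has zeros, neither has an orthogonality measure in $\MM_{1+}$. The Gould--Hopper polynomials, with generating function $\exp[zu-u^m]$, $m\ge2$, have an orthogonality weight in $\MM_\gamma$ exactly when $\gamma\le m/(m-1)$.

\subsection{Touchard polynomials}

Here $c=0$ and $q(t)=\log(1+t)$, so $q/q'$ has a branch point. By (O2) and Theorem~\ref{critical}(ii), an orthogonality measure exists in $\MM_\gamma$ exactly when $\gamma<1$. In particular, convergence of the generating function does not suffice at $\gamma=1$.

\subsection{Falling factorials on $\D'$}

Here $c=0$ and $q(t)=e^t-1$. Let $L(t,v):=(1-q(t)q(v))^{-1}$. For $t=\alpha+i\beta$ with $\alpha,\beta\in\R$,
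$$L(t,-\bar t)=\frac{e^{-i\beta}}{2\cosh\alpha-e^{i\beta}}=\frac{e^{-i\beta}}{\cosh\alpha}\,\exp\sum_{k=1}^\infty\frac1{k2^k}\Big(\frac{e^{ik\beta}}{\cosh^k\alpha}-1\Big).$$
The function $1/\cosh\alpha$ is an infinitely divisible characteristic function. Hence $L$ is the moment series of an infinitely divisible $\mu\in\MM_1$. Up to a shift, this is the measure of Kriete and Trutt \cite{KT}. By Theorem~\ref{levy}, the falling factorials $(\omega)_n$ of \cite{FKLO} are orthogonal with respect to its L\'evy noise $\boldsymbol\mu$. Expanding $\exp[-\int\log(1-\xi\bar\eta)\,dx]$, we find
$$\int\langle(\omega)_m,\xi^{\otimes m}\rangle\,\overline{\langle(\omega)_n,\eta^{\otimes n}\rangle}\,d\boldsymbol\mu(\omega)=\delta_{m,n}\,n!\sum_{\pi\in\mathfrak S(n)}\ \prod_{B\text{ cycle of }\pi}\int(\xi\bar\eta)^{|B|}dx.$$
These are also the inner products of the Laguerre polynomials on $\D'$ under the gamma measure; see \cite[Section~7.3]{FKLO}. Thus the $L^2$-space of the gamma measure is realized as the closure of the holomorphic polynomials in $L^2(\boldsymbol\mu)$, with the Laguerre polynomials going over into the falling factorials.

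\appendix
\renewcommand{\thesection}{A}
\section*{Appendix: Proof of Proposition~\ref{key}}
\setcounter{equation}{0}

We first realize $e^{\lambda Q}$ as the moment series of a signed density, and then average over $\lambda$.

Let $g$ be a Gevrey function on $\R^n$ with Taylor series $Q(iy)$. Since $Q$ is real, we may assume that $g(-y)=\overline{g(y)}$. Let $\chi$ be an even Gevrey cutoff function, with $0\le\chi\le1$ and $\chi=1$ near $0$, on whose support $\re g(y)\le-|y|^2/4$ and $|\nabla g(y)|\le2|y|$. For $\lambda\ge1$, put
$$f_\lambda(x):=(2\pi)^{-n}\int\chi(y)\,e^{\lambda g(y)-ix\cdot y}\,dy.$$
This is a real Schwartz function, and $\hat f_\lambda=e^{\lambda Q}$.

Let $\rho_k:=\delta k^{1-\sigma}$ for $k\in\N$. The term of degree $j$ in the Taylor expansion of $g$ or $\chi$ at any point, evaluated at $h\in\C^n$, is bounded by $M(Mj^{\sigma-1}|h|)^j$. We fix $\delta\in(0,1)$ so small that $Mj^{\sigma-1}|h|\le1/e$ whenever $j\le k+1$ and $|h|\le4\rho_k$. For such $h$, the following hold uniformly in $k$ and in the base point:
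\begin{itemize}
\item[(a)] for $0\le i\le3$, the sum of the terms of degrees $i,\dots,k$ is $O(|h|^i)$;
\item[(b)] for real $h$, the Taylor polynomial of degree $k$ has error $O(e^{-k})$.
\end{itemize}

{\it Step 1: an upper bound.} We claim that
\begin{equation}\label{upper}
|f_\lambda(x)|\le M\exp\big[-b\min(|x|^\gamma,|x|^2/\lambda)\big].
\end{equation}
The derivatives of order $k$ of $\chi e^{\lambda g}$ at $y\in\operatorname{supp}\chi$ do not change if we replace $\chi$ and $g$ by their Taylor polynomials of degree $k$ at $y$. Let $|h|\le\rho\le\rho_k$. By (a), the Taylor polynomial of $\chi$ is bounded at $h$, and that of $g$ has real part at most
$$-|y|^2/4+2|y|\rho+M\rho^2\le(M+4)\rho^2.$$
By Cauchy's estimate, each directional derivative of $\chi e^{\lambda g}$ of order $k$ is bounded by $Mk!\,\rho^{-k}e^{M\lambda\rho^2}$. Take $\rho=\min(\rho_k,\sqrt{k/\lambda})$ and integrate by parts. This gives
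$$|f_\lambda(x)|\le M\Big(\frac{M\max(k^\sigma,\sqrt{k\lambda})}{|x|}\Big)^k.$$
The bound also holds for $k=0$. Choosing $k=\lfloor b\min(|x|^\gamma,|x|^2/\lambda)\rfloor$ with $b$ small, we get \eqref{upper}.

{\it Step 2: a lower bound.} We claim that there is an $M_1$ such that, for all large $\lambda$,
\begin{equation}\label{lower}
f_\lambda(x)\ge b\lambda^{-n/2}e^{-2|x|^2/\lambda}\qquad\text{if }\lambda\ge M_1|x|^{2-\gamma}.
\end{equation}
Put $\beta:=\gamma/(2-\gamma)$, $k:=\lceil\lambda^\beta\rceil$ and $\rho:=\rho_k$. As $\lambda\to\infty$,
$$\rho\to0,\qquad\lambda\rho^2\sim\delta^2k,\qquad\lambda\rho\sim\delta\lambda^{1/(2-\gamma)}.$$
So it suffices to treat $|x|\le\lambda\rho/5$. Let $Q_k$ be the part of $Q$ of degree at most $k$. By (b) and the bound on $\re g$,
$$f_\lambda(x)=(2\pi)^{-n}\int_{|y|\le\rho}e^{\lambda Q_k(iy)-ix\cdot y}\,dy+O\big(e^{-\lambda\rho^2/4}\big).$$
By (a), $Q_k(\zeta)=\frac12\zeta^2+O(|\zeta|^3)$ for $|\zeta|\le4\rho$. Hence the Hessian of $Q_k$ is $\mathbf 1+O(\rho)$ for $|\zeta|\le2\rho$. By the contraction principle, there is a $\theta\in\R^n$ with
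$$\lambda\nabla Q_k(\theta)=x,\qquad|\theta|\le2|x|/\lambda\le2\rho/5.$$

Apply Cauchy's theorem on each chord of the ball $|y|\le\rho$ parallel to $\theta$, so as to replace $iy$ by $\theta+iy$. The connecting segments consist of points $\zeta=s\theta+iy$ with $|y|=\rho$ and $0\le s\le1$. There, for large $\lambda$,
$$\re\big(\lambda Q_k(\zeta)-\zeta\cdot x\big)\le\lambda\rho^2\Big(\frac2{25}-\frac12+O(\rho)+\frac2{25}\Big)\le-\frac{\lambda\rho^2}4.$$
Expanding $Q_k$ at $\theta$, we obtain, uniformly in $x$,
\begin{align*}
f_\lambda(x)&=(2\pi)^{-n}e^{\lambda Q_k(\theta)-\theta\cdot x}\int_{|y|\le\rho}e^{-\lambda|y|^2(1/2+O(\rho))}\,dy+O\big(e^{-\lambda\rho^2/4}\big)\\
&=(2\pi\lambda)^{-n/2}e^{\lambda Q_k(\theta)-\theta\cdot x}\,(1+o(1))+O\big(e^{-\lambda\rho^2/4}\big).
\end{align*}
Since $Q_k(\theta)\ge0$, the exponent is at least $-2|x|^2/\lambda\ge-2\lambda\rho^2/25$. As $\lambda\rho^2$ grows like a power of $\lambda$, the error term is negligible. This proves \eqref{lower}.

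{\it Step 3: averaging.} Let $\pi$ be the probability measure on $[1,\infty)$ with density proportional to $\exp(-s^\beta)$, and put
$$w_R(x):=\int f_{R^2s}(x)\,d\pi(s),\qquad X:=|x|/R.$$
For every $s$, either $X^2/s\ge X^\gamma$ or $s^\beta\ge X^\gamma$. So \eqref{upper} gives
$$\int|f_{R^2s}(x)|\,d\pi(s)\le Me^{-bX^\gamma}.$$
This proves the upper bound in \eqref{twosided}. The function $w_R$ is continuous, and by Fubini's theorem,
$$\hat w_R=\sum_{j=0}^\infty\frac{R^{2j}Q^j}{j!}\int s^j\,d\pi(s).$$
In particular, $\int w_R\,dx=1$.

For the lower bound, consider $s\in[1+X^{2-\gamma},2+X^{2-\gamma}]$. Then $\lambda=R^2s\ge R^\gamma|x|^{2-\gamma}$, so \eqref{lower} applies when $R$ is large. For these $s$,
$$2|x|^2/\lambda\le2X^\gamma,\qquad s^\beta\le2+X^\gamma,\qquad s^{-n/2}\ge be^{-X^\gamma}.$$
Hence they contribute at least $b_1R^{-n}e^{-4X^\gamma}$ to $w_R(x)$, with $b_1>0$ independent of $R$ and $x$.

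By \eqref{lower}, negative values of $f_\lambda(x)$ occur only when $R^2\le\lambda<M_1|x|^{2-\gamma}$. For large $R$ this forces $|x|\ge R$, and \eqref{upper} then gives $|f_\lambda(x)|\le Me^{-b|x|^\gamma}$. If $R$ is large, we have
$$Me^{-b|x|^\gamma}\le\tfrac12b_1R^{-n}e^{-4X^\gamma}\qquad\text{for all }|x|\ge R.$$
So the negative values cancel at most half of the contribution above. This proves \eqref{twosided}. \qed

\end{document}
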